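\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{Periodic point free homeomorphisms on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group has the $R_\infty$ property if each of its automorphisms has infinitely many twisted conjugacy classes. Gon\c calves and Wong used this property to find, in each dimension $n\ge5$, a compact nilmanifold whose homeomorphisms can all be isotoped to have no fixed points. We show that the periodic points of all periods can be removed at once, and that such nilmanifolds exist precisely when $n\ge4$. In fact, a homeomorphism of any compact nilmanifold is isotopic to a periodic point free homeomorphism if and only if its Reidemeister number is infinite. The proof rests on a general theorem: on a closed smooth manifold of dimension at least four, a homeomorphism which is homotopic to a periodic point free map is isotopic to a periodic point free homeomorphism.
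\end{abstract}
\maketitle

\section{Introduction}

A basic problem of topological fixed point theory is to decide when a selfmap $f$ of a closed manifold can be deformed so as to have no fixed points. In dimension at least three, Wecken's theorem says that the only obstruction is the Nielsen number $N(f)$. When $f$ is a homeomorphism, one wants the deformation to be an isotopy. This was achieved by M.~Kelly \cite{Ke} in dimension at least five, by B.~Jiang and J.~Guo \cite{JG} for surfaces, and by B.~Jiang, S.~Wang and Y.~Wu \cite{JWW} for orientation preserving homeomorphisms of geometric or Haken $3$-manifolds. On a compact nilmanifold the obstruction is algebraic. D.~Anosov \cite{An}, and E.~Fadell and S.~Husseini \cite{FH}, proved that $N(f)=|L(f)|$ there, where $L(f)$ is the Lefschetz number. By \cite{FHW}, these numbers vanish exactly when the Reidemeister number $R(f)$ is infinite. Here $R(f)$ counts the classes of the twisted conjugacy relation $\alpha\sim\sigma\alpha f_\#(\sigma)^{-1}$ on the fundamental group. A group has the \emph{$R_\infty$ property} if this count is infinite for each of its automorphisms.

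In 2007, D.~Gon\c calves and P.~Wong \cite[Theorem 6.1]{GW} combined these facts with a construction of nilpotent $R_\infty$ groups. For each $n\ge5$ they obtained an $n$-dimensional nilmanifold all of whose homeomorphisms are isotopic to fixed point free ones. For $n=4$ they obtained only a homotopy, and they noted that the isotopy question was open even on the $4$-torus. More examples have been found since then. K.~Dekimpe and D.~Gon\c calves \cite{DG} determined the free nilpotent groups with the $R_\infty$ property, and non-aspherical manifolds with the same behaviour appear in \cite{GW2}. The resulting isotopies remove fixed points only, and they require dimension at least five. For periodic points, J.~Jezierski \cite{Je1,Je2} proved that, in dimension at least three, $f$ is homotopic to a map $g$ with $\Fix(g^k)=\emptyset$ whenever $N(f^j)=0$ for all $j\mid k$. This map depends on $k$ and need not be a homeomorphism.

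Our aim is to remove all periodic points by a single isotopy. We show that a homeomorphism $f$ of a compact nilmanifold, of any dimension, is isotopic to a periodic point free homeomorphism if and only if $R(f)=\infty$. Thus the theorem of Gon\c calves and Wong holds with ``periodic point free'' in place of ``fixed point free'', and in the optimal range $n\ge4$. The main step is valid on every closed smooth manifold of dimension at least four, whatever its fundamental group: if the periodic points of a homeomorphism can be removed by a homotopy, then they can be removed by an isotopy.

The algebra that we need is contained in the following lemma (compare the study of homotopy minimal periods in \cite{JM}). Write a compact nilmanifold as $G/\Gamma$, with $G$ simply connected and $\Gamma$ a lattice. By Mal'cev's theorem, an automorphism $\varphi$ of $\Gamma$ extends to an automorphism $\Phi$ of $G$. A map $f$ inducing $\varphi$ is homotopic to each of the affine diffeomorphisms $A_u(x\Gamma)=u\Phi(x)\Gamma$, $u\in G$, and $L(f)=\det(1-d\Phi)$.

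\begin{lemma}\label{affine}
If $\varphi$ has infinitely many twisted conjugacy classes, that is, if $1$ is an eigenvalue of $d\Phi$, then some $A_u$ has no periodic points.
\end{lemma}

\begin{proof}
Let $(G_i)$ be the lower central series, and let $i$ be the least index such that $\Phi$ has the eigenvalue $1$ on $G_i/G_{i+1}$. Choose a nonzero invariant linear form on this vector space, and let $H\subset G_i$ be the preimage of its kernel. In $\bar G=G/H$, the subgroup $C=G_i/H\cong\mathbb R$ is central and is fixed pointwise by $\Phi$. The eigenvalue $1$ is simple on the Lie algebra of $\bar G$, so this algebra has an invariant splitting $\mathfrak c\oplus V$.

A $\Phi^k$-twisted conjugacy class of $\bar G$ contains at most one element of $C$. Indeed, if $c'=yc\,\Phi^k(y)^{-1}$ with $c,c'\in C$, then
$$\log(c'c^{-1})=(1-d\Phi^k)\log y\in\mathfrak c\cap V=0.$$
Now let $u\in G_i$ have image $\bar u\in C$. If $A_u^k$ fixes $x\Gamma$, then $\bar u^k=\bar x\bar\gamma\,\Phi^k(\bar x)^{-1}$ for some $\gamma\in\Gamma$. Each pair $(k,\gamma)$ therefore excludes at most one $\bar u$. There are only countably many pairs, and $C$ is uncountable.
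\end{proof}

\begin{example}\label{filiform}
The following are the Lie algebras of the examples in \cite[\S5]{GW}. For $n\ge4$, let $\mathfrak g$ have the basis $X,Y,U,V,T_1,\dots,T_{n-4}$, with nonzero brackets $[X,Y]=U$ and $[X,U]=V$. Let $\Gamma$ be a lattice for this rational structure. Denote by $\mathfrak z$ the center and by $\mathfrak a$ the centralizer of $[\mathfrak g,\mathfrak g]$. The ideals
$$\mathfrak g\supset\mathfrak a\supset[\mathfrak g,\mathfrak g]+\mathfrak z\supset\mathfrak z$$
are rational and characteristic, and the successive quotients are spanned by $X$, $Y$ and $U$. An automorphism of $\Gamma$ acts on these quotients by signs $\epsilon$, $\epsilon'$ and $\epsilon\epsilon'$, one of which is $1$. Hence $\Gamma$ has the $R_\infty$ property.
\end{example}

Lemma \ref{affine} does not settle the problem, because a homeomorphism need not be isotopic to an affine map. On a torus of high dimension, each homotopy class of homeomorphisms contains infinitely many isotopy classes \cite{Ha}. In dimension four, the mapping class groups of non-simply connected manifolds are far from understood (see \cite{Ch}). We use no information about these groups. Instead we cancel periodic orbits one period at a time and pass to a limit. Two orbits can be cancelled when they have opposite indices and are joined by a path of closed pseudo-orbits, and the size of the required isotopy is governed by the jumps of these pseudo-orbits. The central point is that the jumps can be made arbitrarily small, for all periods simultaneously, by an isotopy whose size is comparable to that of the old jumps.

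There are eight sections. Sections 2 and 3 contain general position and approximation results. In section 4 we formulate the index condition that is carried through the induction. The orbits of least period are cancelled in section 5 (Proposition \ref{cancel}), and the jumps are reduced in section 6 (Proposition \ref{reduce}). In section 7 we prove the general theorem (Theorem \ref{general}) and apply it to nilmanifolds (Theorems \ref{nil} and \ref{main}). The last section treats bundles over nilmanifolds (Theorem \ref{bundle}), including the $\mathcal C$-nilpotent manifolds of \cite{GW}.

\section{General position and curtains}

In sections 2--6, $M$ is a closed connected smooth manifold of dimension $n\ge4$, embedded in a Euclidean space, and $\pr$ is a smooth retraction of a neighborhood onto $M$. Put $I=[0,1]$. The \emph{segment} between nearby points $x,y$ is the path $s\mapsto\pr((1-s)x+sy)$. To \emph{interpolate} between nearby paths, we take their convex combinations, add an affine function of $s\in I$ so as to reach prescribed nearby endpoints, and apply $\pr$.

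The homeomorphism group $\cH$ of $M$ is complete for the metric
$$d(f,g)=\sup|f-g|+\sup|f^{-1}-g^{-1}|,$$
which induces the uniform topology. We write $\Per_k(f)$ for the set of periodic points of least period at most $k$. The condition $\Per_k(f)=\emptyset$ is open. A \emph{closed $\eta$-pseudo-orbit of length $k$} is a sequence $(x_i)_{i\in\mathbb Z/k}$ with $|f(x_i)-x_{i+1}|\le\eta$. A \emph{polyhedron} is a finite union of smoothly embedded simplices.

Since our homeomorphisms need not be smooth, we shall use four standard results.

\begin{itemize}
\item[(T1)] The group $\cH$ is locally contractible. An embedding of an open set $U\subset M$ that is close enough to the inclusion agrees, on a given compact subset of $U$, with an element of $\cH$ supported in $U$ and close to the identity \cite{Ce,EK}.
\item[(T2)] Let $X,Y$ be smooth submanifolds and $u\in\cH$. Given compact parts of $u(X)$ and $Y$ can be made transverse by an arbitrarily small ambient isotopy of $u(X)$, supported near their intersection \cite{KS,Q2}, \cite[\S9.5]{FQ}. If $\dim X+\dim Y<n$, these parts become disjoint. If $\dim X+\dim Y=n$, they meet in finitely many points, near each of which $u(X)$ is a smooth normal disc of $Y$.
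\item[(T3)] Let $F$ be an open topological embedding between smooth manifolds. Let $P$ be a point, or a smooth arc near whose ends $F$ is a local diffeomorphism. Then $F$ becomes a local diffeomorphism near $P$ after an arbitrarily small isotopy, supported near $P$ and away from the ends of the arc. In dimension at least five, $P$ may also be a smooth ball. This is handle straightening, applied to a fine subdivision of $P$; see \cite{KS,Q1} and \cite[\S8.1]{FQ}.
\item[(T4)] Normal vector bundles of a locally flat submanifold of a $4$-manifold are unique up to ambient isotopy fixing the submanifold \cite[\S9.3]{FQ}.
\end{itemize}

\begin{lemma}\label{gp}
Let $P,Q$ be compact subsets of polyhedra whose dimensions have sum less than $n$. Let $f\in\cH$ and $j\ge1$, and suppose $P\cap\Per_{j-1}(f)=\emptyset$. Then there is $h\in\cH$, arbitrarily close to the identity and supported arbitrarily near $P$, such that $(fh)^j(P)\cap Q=\emptyset$.
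\end{lemma}

\begin{proof}
Write $P$ as a finite union of compact pieces, each with a neighborhood $O$ whose closure is disjoint from its first $j-1$ images. If $h$ is supported in $O$, then $(fh)^j=f^jh$ on $O$. By (T2), a small such $h$ moves the piece off $f^{-j}(Q)$. All the conditions involved are open, so the pieces can be treated in turn.
\end{proof}

Call a closed set $Z\subset M$ \emph{thin} if every map of a finite $2$-complex into $M$ can be approximated by maps missing $Z$. By interpolation, a map which already misses $Z$ on a subcomplex need not be changed there. Thinness is invariant under $\cH$. Polyhedra of dimension one are thin, and so is any closed set that misses the $2$-skeleta of arbitrarily fine triangulations. By Baire's theorem, a closed countable union of thin sets is thin.

The \emph{tracks} of a map $\kappa:E\times I\to M$ are the paths $\kappa(z,\cdot)$. A \emph{curtain} is an injective map $\tau:E\times I\to M$, with $E$ a finite graph, which is a smooth embedding on each rectangle and whose tracks are integral curves of a smooth vector field on $M$. We say that $h\in\cH$ \emph{follows $\tau$ within $\delta$} if it is supported in the open $\delta$-neighborhood of the image of $\tau$ and, whenever $h(y)\ne y$, the points $y$ and $h(y)$ lie within $\delta$ of a single track.

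\begin{lemma}\label{curtain}
Let $E$ be a finite graph and $\delta>0$.

(1) For every map $\kappa:E\times I\to M$ there is a curtain $\tau$, $\delta$-close to $\kappa$ on $E\times\partial I$, each of whose tracks lies within $\delta$ of the union of two tracks of $\kappa$ that come within $\delta$ of each other.

(2) For every curtain $\tau$ there is a smooth flow $(h_s)$ such that $h_1\tau(z,0)=\tau(z,1)$, the map $h_1$ follows $\tau$ within $\delta$, and each nonconstant path $(h_s(y))_{s\in I}$ lies within $\delta$ of a single track.
\end{lemma}

\begin{proof}
(1) Approximate the tracks over the vertices by disjoint smooth arcs. Choose a flow box $D^{n-1}\times I$ around each, and place a small star of the vertex linearly in $D^{n-1}$. On the rest of $E\times I$, approximate $\kappa$ by a generic immersion. If $n>4$, the resulting map is injective. If $n=4$, it has finitely many transverse double points, interior to the rectangles, and we may assume that their preimages all lie on different tracks. Remove each double point by a finger move which pushes one sheet along the track of the other sheet and past its end. The field $\partial\tau/\partial s$ extends locally, and hence globally.

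(2) Multiply the vector field of $\tau$ by a function with values in $I$ that equals $1$ on the curtain and is supported close to it. As the support shrinks, every limit of nonconstant paths $(h_s(y))_{s\in I}$ is a compact piece of an integral curve of the original field, contained in the curtain. The tracks are disjoint pieces of integral curves, each of duration one, so such a limit lies in a single track.
\end{proof}

\section{Approximation of homeomorphisms}

In this section we show that, for a generic homeomorphism, an isotopy along a curtain has no effect on periodic points. The tool is the device of compressing a manifold towards its skeleta, familiar from the work of S.~Smale and of M.~Shub and D.~Sullivan \cite{SS}.

Take a smooth triangulation of $M$. In its barycentric subdivision, let $t_j(y)$ be the weight in $y$ of the barycenter of a $j$-simplex. The $i$-skeleton and the dual $(n-i)$-skeleton are
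$$K_i=\{t_j=0\text{ for }j>i\},\qquad K_i^*=\{t_j=0\text{ for }j<i\}.$$
For small $\theta>0$, define closed neighborhoods $K_i(\theta)$ and $K_i^*(\theta)$ by replacing $t_j=0$ with $t_j\le\theta$. The \emph{height} of $y$ is the least $i$ with $t_i(y)>\theta$, so that $K_i^*(\theta)$ is the set of points of height at least $i$. Let $\phi_\theta\in\cH$ multiply each $t_j$ by $\theta^{2j}$ and then normalize the sum to be $1$. It preserves every simplex, and
\begin{equation}\label{squeeze}
\phi_\theta(y)\in K_i(\theta)\quad\text{if $y$ has height $i$},
\end{equation}
because $t_j(\phi_\theta y)\le\theta^{2(j-i)}t_j(y)/t_i(y)\le\theta$ for $j>i$.

\begin{lemma}\label{invisible}
Let $\tau$ be a curtain with image $D$. For each $f$ in an open dense subset of $\cH$ there is $\delta>0$ with the following property. If $d(f,f')<\delta$ and $h$ follows $\tau$ within $\delta$, then $hf'$ has no periodic point within $\delta$ of $D$. In particular, $hf$ and $f$ have the same periodic orbits and agree near them.
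\end{lemma}

\begin{proof}
Openness is clear, and the last assertion follows by applying the first to both $h$ and the identity. To prove density, let $f_0\in\cH$. Choose a fine triangulation in general position with respect to $D$. Then $D\cap K_3^*=\emptyset$, and only finitely many tracks meet $K_2^*$. By (T2), after a small change of $f_0$, the set $f_0(K_2)$ misses these tracks, $f_0(K_1)$ misses $D$, and $f_0(K_i)$ misses $K_{i+1}^*$. Hence, for small $\theta$ and every $i$,
\begin{itemize}
\item[(a)] $f_0(K_i(\theta))\cap K_{i+1}^*(\theta)=\emptyset$;
\item[(b)] no track meets both $f_0(K_i(\theta))$ and $K_i^*(\theta)$.
\end{itemize}
Put $f=f_0\phi_\theta$, which is close to $f_0$ because the triangulation is fine. Let $\delta$ be small and let $y$ have height $i$. By \eqref{squeeze}, $f'(y)$ is within $\delta$ of $f_0(K_i(\theta))$. If $hf'(y)$ is not within $\delta$ of $D$, then it equals $f'(y)$, and its height is at most $i$ by (a). Otherwise $f'(y)$ and $hf'(y)$ lie within $\delta$ of one track, and the height of $hf'(y)$ is less than $i$ by (b). The second case cannot occur on a periodic orbit.
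\end{proof}

Let $\Lambda(f)$ be the set of limits of sequences $(x_\nu)$, where $x_\nu$ is periodic for $f_\nu$ and $f_\nu\to f$ in $\cH$. This set is compact and invariant, and each of its neighborhoods contains all periodic points of all homeomorphisms near $f$. The next result is related to the description of generic chain recurrent sets in \cite{AHK}.

\begin{corollary}\label{thin}
The homeomorphisms $f$ for which $\Lambda(f)$ is thin are dense in $\cH$.
\end{corollary}

\begin{proof}
Cover the $2$-skeleta of a sequence of triangulations with mesh tending to zero by countably many curtains. Apply Lemma \ref{invisible} and Baire's theorem.
\end{proof}

\begin{lemma}\label{hyperbolic}
For each $k$, every $f\in\cH$ can be approximated by homeomorphisms $g$ which are local diffeomorphisms near $\Per_k(g)$, and for which $\Per_k(g)$ consists of finitely many hyperbolic orbits.
\end{lemma}

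\begin{proof}
Take a fine triangulation and put $X_i=K_i\cap f^{-1}(K_i^*)$. By (T2) we may assume that $f(K_i)\cap K_{i+1}^*=\emptyset$, and that every $x\in X_i$ satisfies
\begin{equation}\label{positive}
t_j(x)>0\ \text{ for } j\le i,\qquad t_j(fx)>0\ \text{ for } j\ge i.
\end{equation}
The compact sets $X_i$ are then disjoint. By (T2) again, we may assume that $X_i$ is finite and that $f(K_i)$ is a normal disc of $K_i^*$ near each point of $f(X_i)$.

Next we make $f$ a local diffeomorphism near $X_i$. If $n\ge5$, apply (T3) to small balls about the points of $X_i$; the new set $X_i$ lies in their interiors. If $n=4$ and $x\in X_i$, use (T3) in dimension $i$ to make $f|K_i$ a local diffeomorphism onto the normal disc near $x$, keeping $f(x)$ fixed. Then use (T4) to make $f$ linear on the normal fibers of $K_i$ near $x$, and make this linear map independent of the base point near $x$. By isotopy extension \cite{EK}, these changes can be confined to a small neighborhood of $x$ without altering the set $f(K_i)$.

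Put $g=f\phi_\theta$ with $\theta$ small. As in Lemma \ref{invisible}, $g$ does not increase height, so each periodic orbit has a constant height $i$. For a point $y$ on it, \eqref{squeeze} shows that $\phi_\theta(y)$ is near $X_i$ and $y$ is near $f(X_i)$. By \eqref{positive}, all the $t_j(y)$ are positive. Thus $y$ is interior to an $n$-simplex of the subdivision, and $g$ is a local diffeomorphism near $y$. The Kupka--Smale argument, applied near $\Per_k(g)$, completes the proof.
\end{proof}

\section{Chains and the fixed point index}

We need a version of the condition ``$N(f^k)=0$ for all $k$'' that keeps track of size. It is a controlled form of the twisted loop space of the Fuller map (see \cite{MP}), in the spirit of R.~Brown's $\epsilon$-Nielsen theory \cite{Br}.

An \emph{entourage} is an open symmetric neighborhood $W$ of the diagonal in $M\times M$, and $W^c$ denotes its $c$-fold composite as a relation. A path is \emph{$W$-small} if every pair of its points belongs to $W$. We call $g\in\cH$ a \emph{$W$-perturbation} of $f$ if there is an isotopy from $f$ to $g$ with $W$-small tracks. By (T1), this holds for all $g$ near $f$. A $W^a$-perturbation of a $W^b$-perturbation is a $W^{a+b}$-perturbation.

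A \emph{family} is a compact set $\cT$ of paths in $M$, in the uniform metric, that contains the constant paths. If all paths of $\cT$ are $W$-small, then so is every path lying within a certain fixed distance of one of them. A \emph{word} is a sequence $(m_1,\dots,m_r)$ of nonnegative integers, called its letters, with sum $k\ge1$. A \emph{chain} for a map $f$ and this word is a sequence $(\sigma_i)_{i\in\mathbb Z/r}$ in $\cT$ such that
\begin{equation}\label{chain}
\sigma_{i+1}(0)=f^{m_i}(\sigma_i(1)).
\end{equation}
One may regard it as a closed pseudo-orbit with jumps $\sigma_i$. The chains form a compact space. Those consisting of constant paths are identified, by means of $\sigma_1$, with the points of $\Fix(f^k)$. A clopen set of chains meets $\Fix(f^k)$ in a clopen subset, and we call the fixed point index of this subset its \emph{index}.

We say that $f$ is \emph{$(W,\ell)$-null} if there is one family of $W$-small paths such that, for every word with letters at most $\ell$, every clopen set of chains has index zero. The vanishing of indices persists when the family is enlarged. It also persists when a letter is split into two, since inserting a constant path maps the old space of chains continuously into the new one. In particular, $(W,1)$-nullity need only be checked on the words $(1,\dots,1)$.

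\begin{lemma}\label{null}
Let $f$ be a $(W,\ell)$-null map, with family $\cT$.

(1) A map joined to $f$ by a homotopy with $W$-small tracks is $(W^2,1)$-null.

(2) Every map close enough to $f$ is $(W,\ell)$-null.

(3) Let $\mu>0$, and let $g$ be close enough to $f$. For every word with letters at most $\ell$, the set $\Fix(g^k)$ has a finite partition into clopen sets of index zero with the following property. The constant $g$-chains of two points in the same part are joined by a finite sequence in $\cT^r$, whose terms satisfy \eqref{chain} up to an error less than $\mu$, and whose consecutive terms are $\mu$-close in each coordinate.
\end{lemma}

\begin{proof}
For each letter $m$, take a homotopy $F_{m,s}$ from $f^m$ to $g^m$, where $g$ is the new map. In (1) we use the words $(1,\dots,1)$ and the given homotopy. In (2) and (3) we use segments. Given a word, let $C$ be the compact space of all $(s,\sigma_1,\dots,\sigma_r)\in I\times\cT^r$ with $\sigma_{i+1}(0)=F_{m_i,s}(\sigma_i(1))$. A clopen subset of $C$ determines a clopen subset of the fixed set of the homotopy $F_{m_r,s}\circ\dots\circ F_{m_1,s}$. Its index is zero at $s=0$, hence also at $s=1$ by homotopy invariance.

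For (3), apply this to the classes of the equivalence relation on $C$ generated by $\mu$-closeness. For (1) and (2), precede each $\sigma_{i+1}$ by the track of $\sigma_i(1)$ under $F_{m_i,\cdot}$, run from time $1$ back to time $s$. The paths so obtained lie in a family independent of the word. They are $W^2$-small in (1) and $W$-small in (2). This gives a continuous map from $C$ to the space of $g$-chains, which is the identity on $\Fix(g^k)$ at $s=1$. It remains to take preimages of clopen sets.
\end{proof}

\section{Cancellation of the orbits of least period}

Periodic orbits will be cancelled in pairs by a move of Whitney type, as in \cite{Ke,Je1}. Here the move must be an isotopy of controlled size, and it must work in dimension four. In that dimension the Whitney disc may meet its iterates. This causes no harm, because points are moved only along tracks.

\begin{proposition}\label{cancel}
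Suppose that $f\in\cH$ is $(W,k)$-null and $\Per_{k-1}(f)=\emptyset$. Then $f$ has a $W^4$-perturbation $g$ with $\Per_k(g)=\emptyset$.
\end{proposition}

\begin{proof}
We modify $f$ several times, and always write $F=f^k$. Both hypotheses are open, so we may assume that $f$ satisfies the conclusion of Lemma \ref{hyperbolic}. Each fixed point of $F$ has index $\pm1$, and the index is constant along an orbit of $f$.

Apply Lemma \ref{null}(3) to $g=f$ and the word $(k)$, and interpolate. This divides $\Fix(F)$ into pairs $(p,q)$ of indices $(1,-1)$. For each pair we get a path $\gamma$ from $p$ to $q$, and a map $\kappa:I\times I\to M$ whose tracks are $W$-small, run from $F\gamma(z)$ to $\gamma(z)$, and are constant for $z=0,1$. The pairs are the edges of a $k$-regular bipartite multigraph whose vertices are the orbits. By K\"onig's theorem it has a perfect matching, so we can retain a set of pairs containing exactly one point of each orbit. We treat all these pairs simultaneously, but write as if there were only one. Small changes of $f$ and $\gamma$ will be absorbed by small changes of $\kappa$.

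\smallskip
\noindent Step 1. \emph{Preparation.} Precomposing $f$ with a diffeomorphism $h$ supported very near $p$ replaces $F$ there by $Fh$. In this way we make $F$ linear in a chart about $p$. We can then move its matrix along any smooth path $B_t$ of matrices without the eigenvalues $0$ and $1$: use $x\mapsto B_{t(|x|)}x$, where $t$ varies slowly as a function of $\log|x|$. No point is added to $\Per_k(f)$. A conjugate pair of eigenvalues, or a pair in the same component of $\mathbb R\setminus\{0,1\}$, can be moved to $(\frac12,\frac12)$. The same applies at $q$. We thus obtain coordinates $(z,v)\in\mathbb R\times\mathbb R^{n-1}$ about $p=(0,0)$ and $q=(1,0)$ in which, respectively,
\begin{equation}\label{normal}
F(z,v)=(z/2,\,Av/2),\qquad F(z,v)=(2z-1,\,A'v/2),
\end{equation}
with $A$ and $A'$ orthogonal.

Take $\gamma$ to be a smooth embedded arc which equals $(z,0)$ near its ends and meets $\Fix(F)$ only at its ends. Sufficiently small changes of $f$, supported in a given compact set disjoint from $\Fix(F)$, do not alter $\Per_k(f)$. By Lemma \ref{gp}, we may therefore assume that $\gamma,f\gamma,\dots,f^{k-1}\gamma$ are disjoint. Now $F$ can be changed freely near $\gamma$ by precomposition, and by (T3) we make it a local diffeomorphism there.

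Choose a diffeomorphism $\chi$ of $I$, uniformly close to the identity, with $\chi(z)<z$ on $(0,1)$, with $\chi(z)=z/2$ near $0$, and with $\chi(z)=2z-1$ near $1$. The arcs $F\gamma$ and $\gamma\chi$ agree near their ends. After a smoothly small change of $F$, they separate from each other inside two small embedded strips and are disjoint in between. Apply the construction of Lemma \ref{curtain}(1) to $\kappa$, keeping these arcs and strips fixed. We get a curtain $\tau:[z_0,z_1]\times I\to M$, where $0<z_0<z_1<1$, and a smooth function $b:[z_0,z_1]\to I$ equal to $1$ near $z_0$ and $z_1$, such that
$$\tau(z,b(z))=F\gamma(z),\qquad\tau(z,1)=\gamma\chi(z),$$
and $F\gamma=\gamma\chi$ outside $[z_0,z_1]$. Here $b$ is monotone in each strip and zero between them. Since arcs are thin, we may assume that the image $D$ of $\tau$ has no other points on $\gamma\cup F\gamma$, and that it misses $f\gamma,\dots,f^{k-1}\gamma$. In particular, $D\cap\Per_k(f)=\emptyset$.

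\smallskip
\noindent Step 2. \emph{Making $\gamma$ invariant.} A \emph{circuit} consists of points $x_i\in D$ and integers $j_i\ge1$, for $i\in\mathbb Z/r$, such that $\sum j_i\le k$ and the points $f^{j_i}(x_i)$ and $x_{i+1}$ lie on a common track. We first eliminate all circuits.

Choose a relatively open neighborhood $O$ of $D\cap\gamma$ in $D$, and $\eta>0$, so that the following hold for $f$ and for all homeomorphisms near it:
\begin{itemize}
\item[(a)] $f^j(O)\cap D=\emptyset$ for $0<j<k$;
\item[(b)] if $x\in O$, no track passes within $\eta$ of both $x$ and $F(x)$;
\item[(c)] no closed $\eta$-pseudo-orbit of length at most $k$ meets $D$.
\end{itemize}
Condition (b) can be met because $\gamma\chi(z)$ lies on the track over $z$, whereas its image under $F$ lies on the track over $\chi(z)\ne z$ or outside $D$.

Let $D_1\subset D$ be a one-dimensional polyhedron, containing $\partial D$ and $D\cap F\gamma$, which cuts $D$ into finitely many open cells of diameter less than $\eta$. Apply Lemma \ref{gp} to the pairs $(D_1\setminus O,D)$ and $(D\setminus O,D_1)$ for $j=1,\dots,k$. This does not change $f$ near $\gamma\cup\dots\cup f^{k-1}\gamma$. Afterwards the compact set
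$$X=\{x,\ f^j(x)\ :\ x\in D\setminus O,\ 1\le j\le k,\ f^j(x)\in D\}$$
misses $D_1$. In each cell choose a small disc, so that no track meets two of these discs. Compose $\tau$ with a diffeomorphism of $D$, supported in the cells, that expands each disc until it covers the part of $X$ in its cell. Each new track lies within $\eta$ of an old one and meets $X$ in at most one cell.

Consider a circuit for the new tracks. If some $x_i$ lies in $O$, then (a) gives $j_i=k$ and $r=1$, contrary to (b). Otherwise $f^{j_i}(x_i)$ and $x_{i+1}$ belong to $X$, hence to the same cell, for every $i$. This contradicts (c).

Now construct $h=h_1$ as in Lemma \ref{curtain}(2), multiplying the vector field also by an extension of $1-b$ which vanishes near the two end tracks. Then $hF\gamma=\gamma\chi$. For small $\delta$, no periodic orbit of $hf$ of period at most $k$ meets the support of $h$, since a limit of such orbits as $\delta\to0$ would give a circuit. The support also misses $\Per_k(f)$ and $f\gamma,\dots,f^{k-1}\gamma$. Replace $f$ by $hf$. Then $\Per_k(f)$ is unchanged, $F$ is still a local diffeomorphism near $\gamma$, and $F\gamma=\gamma\chi$.

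\smallskip
\noindent Step 3. \emph{Cancellation.} Extend the coordinates $(z,v)$ to a thin tube $N$ about a slight prolongation of $\gamma$, reflecting $v$ at one end if necessary. We may assume $f^j(N)\cap N=\emptyset$ for $0<j<k$. If $h$ is supported in $N$, then the points of $\Per_k(hf)$ in $N$ are the fixed points of $hF$ in $N$.

First compose with a diffeomorphism $(z,v)\mapsto(z,\lambda(z,|v|)v)$ supported very near the axis, where $0<\lambda\le1$ and $\lambda$ is a small constant near $\gamma$. A new fixed point would have to lie near $p$ or $q$, and there \eqref{normal} excludes it. Since $F$ is smooth and preserves the axis, we can arrange in this way that $F$ at least halves $|v|$ on a neighborhood $N'$ of $\gamma$.

On the prolonged axis, $F$ increases $z$ outside $[0,1]$. Hence there is a diffeomorphism supported in $N'$, preserving $v$, after composition with which $F$ increases $z$ on the whole axis. It need only change $z$ by slightly more than $\sup|\chi(z)-z|$. A fixed point in $N'$ must have $v=0$, so none remains. Every orbit in the original $\Per_k(f)$ passed through a retained point $p$ or $q$, and therefore $\Per_k(f)$ is now empty.

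The isotopy along the curtain has $W^2$-small tracks by Lemma \ref{curtain}. The changes made before it and after it are as small as we please, and the result follows.
\end{proof}

\section{Reduction of the jumps}

We now replace jumps by pieces of true orbits. Although there are infinitely many words, their chains can all be approximated using one finite graph of jumps, and an isotopy along the corresponding curtain creates no periodic points. The use of a fine graph to make paths liftable recalls the construction of $UV^0$ maps (see \cite{BFM}). The first part of the next result makes the jumps sparser, and the second makes them smaller.

\begin{proposition}\label{reduce}
Let $f\in\cH$ be $(W,\ell)$-null.

(1) If $\Per_k(f)=\emptyset$, then $f$ has a $W^4$-perturbation $g$ which is $(W,\ell+1)$-null and satisfies $\Per_k(g)=\emptyset$.

(2) Suppose $\ell=4J$ with $J\ge1$, and $\Per_{2J}(f)=\emptyset$. Given an integer $c\ge1$ and $\epsilon>0$, there are an entourage $V$ with $V^c\subset W$ and a $(V,1)$-null $W^4$-perturbation $g$ of $f$ with the following property. Every $g'$ in the closure of the set of $V^c$-perturbations of $g$ satisfies $d(g,g')<\epsilon$ and $\Per_{J-1}(g')=\emptyset$.
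\end{proposition}

\begin{proof}
By Corollary \ref{thin} and Lemma \ref{null}(2), we may assume after a $W$-perturbation that $\Lambda=\Lambda(f)$ is thin. Let $\cT$ be a family for which $f$ is $(W,\ell)$-null. We treat both cases together, putting
$$a=1,\quad J=0,\quad S=\{1,\dots,\ell+1\}\qquad\text{in case (1)},$$
$$a=J,\quad S=\{2J,\dots,4J\}\qquad\text{in case (2)}.$$
Thus $a\ge J$ and $m-a\ge J$ for $m\in S$. Fix a decreasing sequence $\mu_j\to0$, with $\mu_0$ sufficiently small in terms of $f$, $\ell$, $\cT$ and $W$.

\smallskip
\noindent Step 1. \emph{Two graphs.} A \emph{block} is a quadruple $(m,x,\sigma,y)\in S\times M\times\cT\times M$ for which
$$|f^a(x)-\sigma(0)|\quad\text{and}\quad|f^{a-m}(y)-\sigma(1)|$$
are less than $\mu_0$. It describes a passage from $x$ to $y$ in $m$ steps, with the jump $\sigma$ after step $a$. All points and all blocks have \emph{depth} $0$. For $j\ge1$, a point has depth $j$ if it lies within $\mu_j$ of $\Lambda$. A block has depth $j$ if $x$ and $y$ have depth $j$, the path $\sigma$ is constant, and the two displayed errors are less than $\mu_j$. Thus depth $j$ implies depth $j-1$.

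For each $j$, choose functions $\pi_j:M\to M$ and $\pi_j:\cT\to\cT$, not necessarily continuous, which have finite images and move every element by less than $\mu_j$. The \emph{$j$-th rounding} of a point $x$ of depth $j$ is $(j;\pi_jx)$. That of a block of depth $j$ is $(j;m,\pi_jx,\pi_j\sigma,\pi_jy)$. We call $j$ its \emph{level}.

Let $E$ be the simplicial graph whose vertices are the roundings of blocks, with the following edges. Join the $j$-th and $(j-1)$-st roundings of each block of depth $j\ge1$. Also join the $0$-th roundings, when distinct, of any two $\mu_0$-close blocks with the same $m$. Define a graph $B$ in the same way from points. Each level is finite, and $m$ is constant on each component of $E$. Selecting $x$ or $y$ defines simplicial maps $\alpha,\omega:E\to B$.

Map $B$ into $M$ by sending the vertex $(j;x)$ to $x$ and edges to segments. We approximate this map, with error less than $\mu_j$ at level $j$, by a map $\beta$ such that the image of each finite subgraph is thin and
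\begin{equation}\label{wander}
\beta(B)\cap\Lambda=\emptyset,\qquad f^i\beta(B)\cap\beta(B)=\emptyset\quad(i\ne0).
\end{equation}
This is possible by Baire's theorem in the fine topology. Indeed, it is an open dense condition for a finite subgraph to miss $\Lambda$, or to miss the $2$-skeleton of a given triangulation. The second condition in \eqref{wander} is open for a fixed $i$ and a fixed finite subgraph. To see that it is dense, first move the subgraph off $\Lambda$, so that its image contains no periodic point. Subdivide it so finely that $f^i\beta(P)\cap\beta(Q)=\emptyset$ whenever the pieces $P,Q$ meet. For disjoint pieces, make $\beta|P$ a smooth embedding and move $\beta|Q$ off the thin set $f^i\beta(P)$.

The sets
$$\Theta=\Lambda\cup\beta(B),\qquad Z=\Lambda\cup\bigcup_{|i|<J}f^i(\Theta)$$
are compact and thin. Interpolating between the paths attached to the vertices of $E$, we get a map $\kappa:E\times I\to M$ with
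$$\kappa(z,0)=f^a\beta\alpha(z),\qquad\kappa(z,1)=f^{a-m}\beta\omega(z).$$
By uniform continuity, every track is close to a path of $\cT$ when $\mu_0$ is small, and the diameters of the tracks tend to zero as the level tends to infinity. By \eqref{wander}, the ends of the tracks miss $Z$. A small change of $\kappa$, made one cell at a time and fixing $E\times\partial I$, retains these properties and makes all tracks miss $Z$.

\smallskip
\noindent Step 2. \emph{The homeomorphisms $g_\nu$.} Let $E_\nu$ be the finite subgraph spanned by the levels at most $\nu$. Lemma \ref{curtain}(1), applied to $\kappa|E_\nu\times I$ with $\delta=\mu_\nu$, gives a curtain $\tau_\nu$ with image $D_\nu$. Fix $\mu>0$ sufficiently small in terms of $\mu_0$ and $f$. Choose $f_\nu\in\cH$, with $f_\nu\to f$, so that:
\begin{itemize}
\item[(a)] $f_\nu$ is a $W$-perturbation of $f$, and Lemma \ref{null}(3) applies to $f_\nu$ and $\mu$;
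\item[(b)] for every periodic point $x$ of $f_\nu$ and every $m\in S$, the quadruple $(m,x,f_\nu^a(x),f_\nu^m(x))$, with third entry a constant path, is a block of depth $\nu$;
\item[(c)] $f_\nu$ lies in the open dense set given by Lemma \ref{invisible} for $\tau_\nu$;
\item[(d)] $f_\nu^i(\tau_\nu(E_\nu\times\partial I))\cap D_\nu=\emptyset$ for $0<|i|\le\max S$.
\end{itemize}
The first two conditions hold for all homeomorphisms near $f$. Once (c) holds, $D_\nu$ contains no periodic point, and Lemma \ref{gp} gives (d).

Let $h_\nu$ be the time-one map from Lemma \ref{curtain}(2) for $\tau_\nu$. We take $\delta<\mu_\nu$ so small that Lemma \ref{invisible} applies and the support of $h_\nu$ misses the iterates listed in (d). Put $g_\nu=h_\nu f_\nu$. This is a $W^2$-perturbation of $f_\nu$, hence a $W^4$-perturbation of the original homeomorphism. It has the same periodic orbits as $f_\nu$, with the same indices. For large $\nu$, it therefore has none of the periods excluded for $f$.

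For $z\in E_\nu$, put $\xi_\nu(z)=f_\nu^{-a}\tau_\nu(z,0)$. By (d) we have $g_\nu^m\xi_\nu(z)=f_\nu^{m-a}\tau_\nu(z,1)$. Consequently
\begin{equation}\label{bridge}
\sup_{z\in E_\nu}|\xi_\nu(z)-\beta\alpha(z)|\to0,\qquad
\sup_{z\in E_\nu}|g_\nu^m\xi_\nu(z)-\beta\omega(z)|\to0.
\end{equation}
We also claim that
\begin{equation}\label{clean}
y_\nu\to y\in Z\quad\Longrightarrow\quad h_\nu^{\pm1}(y_\nu)\to y.
\end{equation}
If $y_\nu$ is moved, then it and its image lie within $2\mu_\nu$ of the union of two tracks of $\kappa$, and these tracks come within $\mu_\nu$ of each other. One of the two approaches $Z$. Since tracks of bounded level stay away from $Z$, its level tends to infinity and its diameter tends to zero. The other track then approaches $Z$ as well, and its diameter also tends to zero. This proves \eqref{clean}.

\smallskip
\noindent Step 3. \emph{Paths of chains.} Let $(m_1,\dots,m_r)$ be a word with letters in $S$ and sum $k'$. By (b), the orbit of each point of $\Fix(f_\nu^{k'})$ is cut into $r$ blocks of depth $\nu$. We claim that $\Fix(f_\nu^{k'})$ has a finite partition into clopen sets of index zero with the following property. Any two points $p,p'$ of the same part are joined by a finite sequence of $r$-tuples of blocks $(m_i,x_i,\sigma_i,y_i)$, consecutive tuples being $\mu_0$-close. In case (1), each tuple comes with paths $\rho_i\in\cT$ from $y_i$ to $x_{i+1}$, which are $\mu_0$-close for consecutive tuples and constant for the first and last. In case (2), $y_i=x_{i+1}$.

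In case (1), apply Lemma \ref{null}(3) to the word $(1,m_1-1,\dots,1,m_r-1)$. Write its approximate chains as $(\rho_r,\sigma_1,\rho_1,\dots,\rho_{r-1},\sigma_r)$, and put $x_i=\rho_{i-1}(1)$ and $y_i=\rho_i(0)$. In case (2), apply it to the word itself, with approximate chains $(\sigma_1,\dots,\sigma_r)$, and put $x_i=y_{i-1}=f_\nu^{-a}\sigma_i(0)$. Here the partition is transported by $f_\nu^{-a}$, which preserves indices. The claim follows for large $\nu$ from the choice of $\mu$.

For each $i$ we obtain an edge path $z_i(t)$ in $E_\nu$. It descends from the $\nu$-th to the $0$-th rounding of the initial block, runs through the $0$-th roundings of the sequence, and ascends to the $\nu$-th rounding of the final block. Each step takes one unit of time, even if it is stationary. Put $x_i(t)=\xi_\nu(z_i(t))$, and prolong this path at its two ends by segments leading to the corresponding points of the orbits of $p$ and $p'$.

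In what follows, $o(1)$ refers to $\nu\to\infty$ and is uniform in the word, in $p,p'$, and in $i$ and $t$. On the prolongations, $x_i(t)$ is within $o(1)$ of the periodic point and of $\Lambda$. Since $\Lambda\subset Z$ is invariant, \eqref{clean} gives $|g_\nu^{m_i}x_i(t)-x_{i+1}(t)|=o(1)$ there.

In case (1), it follows from this and \eqref{bridge} that $g_\nu^{m_i}x_i(t)$ and $x_{i+1}(t)$ always lie within $O(\mu_0)+o(1)$ of the ends of the current path $\rho_i$. Interpolating between the successive $\rho_i$, with these endpoints, gives a path of $g_\nu$-chains from $p$ to $p'$. All its jumps are obtained from pairs of $\mu_0$-close paths of $\cT$ by affine corrections of size $O(\mu_0)$. They therefore belong to one family of $W$-small paths.

In case (2), we have $\omega z_i(t)=\alpha z_{i+1}(t)$. Join $g_\nu^{m_i}x_i(t)$ to $x_{i+1}(t)$ by a segment. By \eqref{bridge} and the estimate on the prolongations, this segment lies in a closed ball of radius $\epsilon_\nu$ centered in $\Theta$, where $0<\epsilon_\nu=o(1)$. So $p$ and $p'$ are joined by a path of $g_\nu$-chains for the family $\cT_\nu$ consisting of all such segments and the constant paths.

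In either case, a clopen set of $g_\nu$-chains meets $\Fix(g_\nu^{k'})$ in a union of parts of the partition, and so has index zero. Taking $g=g_\nu$ with $\nu$ large proves (1).

\smallskip
\noindent Step 4. \emph{Conclusion of case} (2). Let $\nu$ be large, so that $\Per_{2J}(g_\nu)=\emptyset$. Choose $0<\eta_\nu<\epsilon_\nu$ so that $g_\nu$ has no closed $c\eta_\nu$-pseudo-orbit of length less than $J$, and so that $|y-y'|\le c\eta_\nu$ implies $|g_\nu^{-1}y-g_\nu^{-1}y'|<1/\nu$. Let $V_\nu$ consist of the pairs at distance less than $\eta_\nu$, together with the pairs lying in an open ball of radius $2\epsilon_\nu$ centered in $\Theta$.

The paths of $\cT_\nu$ are $V_\nu$-small. Every integer $k'\ge2J$ is a sum of elements of $S$, and $\Fix(g_\nu^{k'})=\emptyset$ for smaller $k'$. Splitting letters, we conclude that $g_\nu$ is $(V_\nu,1)$-null. Also $V_\nu^c\subset W$ for large $\nu$.

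For each $\nu$, let $g'_\nu=u_\nu g_\nu$ be any element of the closure of the set of $V_\nu^c$-perturbations of $g_\nu$. Then $u_\nu$ tends to the identity, and $|u_\nu(y)-y|\le c\eta_\nu$ unless $y$ is within $o(1)$ of $\Theta$. We have $|g_\nu^{-1}u_\nu(y)-g_\nu^{-1}(y)|=o(1)$ uniformly in $y$: use the choice of $\eta_\nu$ for points of the first kind, and \eqref{clean} with $\Theta\subset Z$ for the others. Hence $d(g_\nu,g'_\nu)\to0$.

Suppose finally that infinitely many $g'_\nu$ have an orbit of some period $j<J$. By the choice of $\eta_\nu$, this orbit contains a point $x_\nu$ within $o(1)$ of $\Theta$. Pass to a subsequence with $x_\nu\to x\in\Theta$. Since $f^i(x)\in Z$ for $0\le i<J$, induction using \eqref{clean} gives $(g'_\nu)^i(x_\nu)\to f^i(x)$ for these $i$. Thus $f^j(x)=x$, a contradiction. It follows that $g=g_\nu$ and $V=V_\nu$ satisfy (2) for large $\nu$.
\end{proof}

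\begin{corollary}\label{finite}
For each $\ell\ge1$ there is an integer $c(\ell)$, depending only on $\ell$, such that every $(W,1)$-null $f\in\cH$ has a $W^{c(\ell)}$-perturbation $g$ which is $(W^{c(\ell)},\ell)$-null and satisfies $\Per_{\ell-1}(g)=\emptyset$.
\end{corollary}

\begin{proof}
Take $c(1)=1$. Suppose that $g$ has been found for $\ell$, and put $V=W^{c(\ell)}$. Proposition \ref{cancel} gives a $V^4$-perturbation of $g$ with no points of period at most $\ell$. It is $(V^8,1)$-null by Lemma \ref{null}(1). Now apply Proposition \ref{reduce}(1) $\ell$ times. We may take $c(\ell+1)=(5+32\ell)\,c(\ell)$.
\end{proof}

\section{Periodic point free homeomorphisms}

The constant in Corollary \ref{finite} does not depend on the homeomorphism. We can therefore allow for it in advance when we apply Proposition \ref{reduce}(2), and this makes the cancellation process converge.

\begin{theorem}\label{general}
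Let $M$ be a closed connected smooth manifold of dimension at least four. A homeomorphism $f$ of $M$ is isotopic to a homeomorphism without periodic points if and only if it is homotopic to a map without periodic points.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. Put $f_1=f$ and $W_1=M\times M$. A map without periodic points is trivially $(W_1,1)$-null, so $f_1$ is $(W_1,1)$-null by Lemma \ref{null}(1). Put $c_J=5c(4J)+1$ for $J\ge1$.

Suppose that a $(W_J,1)$-null homeomorphism $f_J$ has been constructed. Let $\mathcal F_J$ be the closure in $\cH$ of the set of its $W_J^{c_J}$-perturbations. Apply Corollary \ref{finite} with $\ell=4J$, and then Proposition \ref{reduce}(2) with $c=c_{J+1}$ and $\epsilon=1/J$. We obtain a $W_J^{c_J-1}$-perturbation $f_{J+1}$ of $f_J$, and an entourage $W_{J+1}$ for which $f_{J+1}$ is $(W_{J+1},1)$-null. The entourages $V_\nu$ in the proof of that proposition shrink to the diagonal, so we may require $W_{J+1}^{c_{J+1}}\subset W_J$.

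It follows that $\mathcal F_{J+1}\subset\mathcal F_J$. Moreover, $\mathcal F_{J+1}$ has diameter at most $2/J$, and its elements have no points of period less than $J$. Since $\cH$ is complete, the sets $\mathcal F_J$ have a common element $g$, which has no periodic points. It lies in the closure of the isotopy class of $f$, and this class is closed by (T1).
\end{proof}

For nilmanifolds, the homotopy condition is decided by a single number, and no restriction on the dimension is needed.

\begin{theorem}\label{nil}
For a homeomorphism $f$ of a compact nilmanifold $M$ of positive dimension, the following are equivalent:
\begin{enumerate}
\item $R(f)=\infty$;
\item $L(f)=0$;
\item $f$ is homotopic to a map without fixed points;
\item $f$ is isotopic to a homeomorphism without periodic points.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (4) implies (3). The Lefschetz theorem shows that (3) implies (2), and (2) is equivalent to (1) by \cite{An,FH,FHW}. If (1) holds, then by Lemma \ref{affine} the map $f$ is homotopic to an affine diffeomorphism $A_u$ without periodic points. When $\dim M\ge4$, Theorem \ref{general} gives (4). When $\dim M\le3$, the manifold $M$ is a circle, a $2$-torus or an orientable Haken $3$-manifold. On these manifolds homotopic homeomorphisms are isotopic \cite{Ep,Wa}, so $f$ is isotopic to $A_u$.
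\end{proof}

\begin{theorem}\label{main}
All homeomorphisms of a compact nilmanifold $M$ are isotopic to periodic point free homeomorphisms if and only if $\pi_1(M)$ has the $R_\infty$ property. Such a nilmanifold exists in dimension $n$ if and only if $n\ge4$.
\end{theorem}

\begin{proof}
Every automorphism of $\pi_1(M)$ is induced by an affine diffeomorphism, so the first assertion follows from Theorem \ref{nil}. Example \ref{filiform} gives the required nilmanifolds for $n\ge4$. For $n\le3$, the group $\pi_1(M)$ is free abelian or a lattice in the Heisenberg group. In the first case, $-\mathrm{id}$ has finite Reidemeister number. In the second, there is an automorphism inducing $\left(\begin{smallmatrix}2&5\\1&2\end{smallmatrix}\right)$ modulo the center \cite[Example 5.1]{GW}. Its eigenvalues are $2\pm\sqrt5$ and $-1$, so its Reidemeister number is finite too.
\end{proof}

\begin{remark}
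Theorem \ref{nil} answers the question in \cite[Remark 6.1]{GW} about homeomorphisms of the $4$-torus with zero Lefschetz number. By \cite{DG}, Theorem \ref{main} applies to the nilmanifold of the free nilpotent group of rank $r\ge2$ and class $c$ exactly when $c\ge2r$.
\end{remark}

\begin{remark}
The homeomorphism in Theorem \ref{general} is obtained as a uniform limit. We do not know whether it can be taken smooth when $f$ is a diffeomorphism. Our argument also says nothing about that theorem for general $3$-manifolds, where arcs are no longer thin.
\end{remark}

\section{Fiber bundles over nilmanifolds}

Theorem \ref{general} applies equally to manifolds that are not aspherical. We conclude with a class for which the Reidemeister number again gives a sufficient condition.

\begin{theorem}\label{bundle}
Let $M$ be a closed connected smooth manifold of dimension at least four. Suppose that $p:M\to N$ is a fiber bundle over a compact nilmanifold, whose fiber is connected and has finite fundamental group. Then every homeomorphism $f$ of $M$ with $R(f)=\infty$ is isotopic to a periodic point free homeomorphism. In particular, this holds for every homeomorphism of $M$ if $\pi_1(M)$ has the $R_\infty$ property.
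\end{theorem}

\begin{proof}
The kernel $K$ of the surjection $\pi_1(M)\to\pi_1(N)$ is finite, and $\pi_1(N)$ is torsion-free. Hence $K$ is the set of torsion elements, and $f_\#$ induces an automorphism $\varphi$ of $\pi_1(N)$. At most $|K|$ twisted conjugacy classes of $f_\#$ lie over each class of $\varphi$, so $\varphi$ has infinitely many classes. Lemma \ref{affine} gives a periodic point free map $A$ of $N$ inducing $\varphi$. Since $N$ is aspherical, $pf$ is homotopic to $Ap$. Lifting the homotopy, we deform $f$ to a map $f'$ with $pf'=Ap$. This map has no periodic points, and Theorem \ref{general} applies.
\end{proof}

\begin{example}
Let $\Sigma^3$ be the Poincar\'e sphere, and let $N$ be a nilmanifold from Example \ref{filiform}. Theorem \ref{bundle} applies to all homeomorphisms of the $\mathcal C$-nilpotent manifold $\Sigma^3\times N$. Thus \cite[Theorem 7.3]{GW} also holds with ``periodic point free'' in place of ``fixed point free''. The same conclusion holds for the mapping tori of lens spaces and the coset spaces of unitary groups constructed in \cite{GW2}, including those of dimension four. They fiber over the circle, their fibers have finite fundamental groups, and their own fundamental groups have the $R_\infty$ property.
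\end{example}

\end{document}
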